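\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Gibbs measures as stationary states of\\ probabilistic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse problem for probabilistic cellular automata (PCA): given an interaction, find a dynamics that updates all sites simultaneously and independently, with positive probabilities, and leaves the Gibbs measures exactly invariant. Solutions were known for special interactions. We construct one, homogeneous, quasilocal and with the original colors, for every translation-invariant interaction $\Phi$ on $\ZZ^d$ such that $\sum_{A\ni0}e^{\lambda|A|}\|\Phi_A\|_\infty<\infty$ for some $\lambda>0$. This covers all finite-range interactions and all summable pair interactions, at every temperature. The result fails if $e^{\lambda|A|}$ is replaced by any subexponential weight. We then prove that the automaton has the same translation-invariant phases as the interaction and that, up to a constant factor, it relaxes in $L^2$ at least as fast as the Glauber dynamics.
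\end{abstract}

\tableofcontents

\section{Framework}

Partially ordered models, of which PCAs are the main example, are defined by conditioning on the past. Gibbs fields are defined by conditioning on the whole exterior of a region. The passage from the former to the latter is well understood. The trajectories of a non-null PCA are Gibbs fields in one more dimension \cite{GKLM,LMS}, and Deveaux and Fern\'andez \cite{DF} extended this to Markovian models on partially ordered sets. They also observed that the converse is false: the Ising field is not a partially ordered Markov chain.

A different converse is the one that matters for dynamics and for simulation. \emph{Is every Gibbs measure the stationary state of a non-null PCA?} For dynamics that update one site at a time, the analogous question is answered by detailed balance. For simultaneous updates this recipe is not available, because only a narrow family of interactions admits a reversible PCA \cite{Daw,KV}. The known results are of three kinds.
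\begin{itemize}
\item[(i)] \emph{Special solutions.} Besides the reversible family \cite{KV,DLR}, they include one-dimensional Markov chains \cite{BGM,CM}, the Ising model on the triangular lattice \cite{Dom} and Bernoulli measures, for which there is now a complete ergodic theory \cite{MT}.
\item[(ii)] \emph{Approximate solutions.} For pair interactions there are PCAs whose stationary measure approaches the Gibbs measure when the update probability goes to zero as the volume grows \cite{DSS}.
\item[(iii)] \emph{Consequences of having a solution.} If a local non-null PCA has a translation-invariant stationary Gibbs measure, then all its translation-invariant stationary measures are Gibbs \cite{Kun,DLR}.
\end{itemize}
To our knowledge no exact homogeneous solution was known even for the nearest-neighbor Ising model on $\ZZ^2$.

In this paper we answer the question in the quasilocal class, which is the natural one for Gibbs measures. The answer is positive when the many-body terms of the interaction decay exponentially with the number of bodies, and it is negative under any weaker decay condition. No mixing or uniqueness hypothesis is needed: a single automaton preserves all the phases of the interaction, including those that are not translation invariant. Its update probability is small but does not depend on the volume.

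One limitation should be stated at once. For a finite-range interaction our rule depends on distant sites, with an influence that decays exponentially. We do not decide whether a rule of strictly finite range always exists.

The automaton is obtained by deforming the identity. We increase the update probability continuously, always in a direction that keeps the Gibbs measure fixed, in the spirit of Moser's homotopy method. This direction involves the inverse of the time-reversed kernel, which is unbounded in infinite volume. The key observation is that conjugation by this kernel obeys a closed equation in which the Gibbs measure enters only through the initial data. That is why phase transitions play no role. We solve the equation by combining the commutator expansion used for quantum spin dynamics \cite{Rob} with the majorant technique of the abstract Cauchy--Kovalevskaya theorem \cite{Nis}. The study of the phases adapts the entropy methods of \cite{LR,Hol,Kun}. The bound on the relaxation uses the idea of relatively bounded perturbations, familiar from the stability theory of spectral gaps \cite{BH}.

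\section{Set-up and examples}

\subsection{The issue}

Let $E$ be a finite set of colors and $\Omega=E^{\ZZ^d}$. We write $\sigma^{x,b}$ for the configuration $\sigma$ with the color at $x$ replaced by $b$. Interactions $\Phi=(\Phi_A)$ are always translation invariant. For $\lambda,\kappa\ge0$ we put
\[
\|\Phi\|_{\lambda,\kappa}=\sum_{A\ni0}e^{\lambda|A|+\kappa\diam A}\,\|\Phi_A\|_\infty ,
\]
and we call $\Phi$ \textbf{\emph{analytic}} if $\|\Phi\|_{\lambda,0}<\infty$ for some $\lambda>0$. The Gibbs specification of $\Phi$ is denoted $(\gamma_\Lambda)$ and its set of Gibbs measures $\G(\Phi)$; see \cite{Geo}.

\begin{definition}
A \textbf{\emph{rule}} is a family of measurable probability kernels $p_x(b\mid\sigma)$, $x\in\ZZ^d$, from $\Omega$ to $E$. It defines the PCA
\[
P(\sigma,\cdot\,)=\bigotimes_{x\in\ZZ^d}p_x(\,\cdot\mid\sigma).
\]
The rule is \emph{homogeneous} if it commutes with translations, \emph{quasilocal} if each $p_x(b\mid\cdot\,)$ is continuous, and \emph{non-null} if $\inf_{x,b,\sigma}p_x(b\mid\sigma)>0$.
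\end{definition}

In the language of \cite{DF}, a rule gives the single-site kernels of a partially ordered model on $\ZZ^d\times\ZZ$, ordered by the last coordinate. (With this order the nearest past of a site is infinite, which \cite{DF} excludes.) By a \emph{partially ordered chain} (POC) we mean the law of a two-sided Markov chain on $\Omega$ with transition kernel $P$.

The issue is to find a homogeneous, quasilocal and non-null rule such that $\mu P=\mu$ for $\mu\in\G(\Phi)$. Non-nullness excludes both the identity and the samplers that update one sublattice at a time.

Our reference will be the Glauber dynamics
\[
Lf(\sigma)=\sum_{x,b}c_x^b(\sigma)\bigl[f(\sigma^{x,b})-f(\sigma)\bigr],\qquad
c_x^b(\sigma)=\exp\Bigl(-\frac12\sum_{A\ni x}\bigl[\Phi_A(\sigma^{x,b})-\Phi_A(\sigma)\bigr]\Bigr).
\]
Its rates are bounded above and away from zero, and they satisfy detailed balance. We shall need the functions
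\begin{equation}\label{eq:g}
g_x^b=L\one_{\{\sigma_x=b\}}=c_x^b-\one_{\{\sigma_x=b\}}\sum_{a\in E}c_x^a
\end{equation}
and the Dirichlet forms
\[
\D_{\mu,\Lambda}(f)=\frac12\sum_{x\in\Lambda}\sum_{b\in E}\int c_x^b(\sigma)\bigl[f(\sigma^{x,b})-f(\sigma)\bigr]^2\mu(d\sigma),\qquad \D_\mu=\D_{\mu,\ZZ^d}.
\]

\subsection{Benchmark examples}

\paragraph{The Ising model.} Here $E=\{-1,1\}$ and $\Phi_{\{x,y\}}=-\beta\sigma_x\sigma_y$ for nearest neighbors $x,y$. As for any finite-range interaction, $\|\Phi\|_{\lambda,\kappa}$ is finite for all $\lambda$ and $\kappa$.

\paragraph{The Dyson model.} Here $d=1$ and $\Phi_{\{x,y\}}=-\beta|x-y|^{-\alpha}\sigma_x\sigma_y$ with $\alpha>1$. This interaction is analytic, as is any absolutely summable interaction whose terms involve a bounded number of sites.

\section{Results}

\subsection{Existence of the automaton}

\begin{theorem}[Existence]\label{thm:main}
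Suppose that $\|\Phi\|_{\lambda,\kappa}<\infty$ for some $\lambda>0$ and $\kappa\ge0$. There are $t_0>0$ and $C<\infty$ and, for each $t\in(0,t_0]$, a homogeneous rule $p^t$ whose PCA $P_t$ has the following properties.
\begin{itemize}
\item[(i)] $\mu P_t=\mu$ for every $\mu\in\G(\Phi)$.
\item[(ii)] The rule is non-null, and
\[
\bigl|p^t_x(b\mid\sigma)-\one_{\{\sigma_x=b\}}-t\,g_x^b(\sigma)\bigr|\le Ct^2 .
\]
\item[(iii)] The rule is quasilocal. More precisely, $p_0^t(b\mid\cdot\,)=\sum_{A\ni0}f_A$, where $f_A$ depends only on $\sigma_A$ and
\[
\sum_{A\ni0}e^{\lambda|A|/2+\kappa\diam A}\,\|f_A\|_\infty\le C .
\]
\item[(iv)] $P_t$ commutes with every lattice symmetry and every permutation of the colors that preserves $\Phi$.
\end{itemize}
\end{theorem}

The family $(P_t)$ is not a semigroup: $t$ is a parameter that sets the update probability. The proof also gives exact samplers in finite volume, for all boundary conditions (Proposition~\ref{prop:finite}).

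The exponential weight in the hypothesis cannot be improved, even at high temperature.

\begin{theorem}[Optimality]\label{thm:opt}
Let $E=\{-1,1\}$, let $\eta\in(0,1)$, and let $w:\mathbb N\to[1,\infty)$ satisfy $\log w(n)=o(n)$. There is an interaction with
\[
\sum_{A\ni0}w(|A|)\,\|\Phi_A\|_\infty\le\eta
\]
and a unique Gibbs measure, such that this measure is not stationary for any non-null PCA, whether quasilocal or not.
\end{theorem}

\subsection{Phases and relaxation}

In the next statements $\Phi$ is analytic, $P_t$ is the PCA of Theorem~\ref{thm:main}, and $t_0$ is small enough.

\begin{theorem}[Phases]\label{thm:phases}
Let $0<t\le t_0$ and let $\nu$ be a translation-invariant probability measure. Every weak limit point of $(\nu P_t^{\,n})_{n\ge0}$ belongs to $\G(\Phi)$. In particular, a translation-invariant measure is stationary for $P_t$ if and only if it is Gibbs.
\end{theorem}

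A POC that is invariant under time shifts is determined by the law of one time slice. Hence:

\begin{corollary}\label{cor:poc}
Restriction to a time slice is a bijection between the POCs of $P_t$ that are invariant under space-time translations and the translation-invariant measures in $\G(\Phi)$.
\end{corollary}

\begin{theorem}[Relaxation]\label{thm:gap}
Let $\mu\in\G(\Phi)$ and suppose that $\D_\mu(f)\ge\alpha\Var_\mu(f)$ for all continuous $f$. Then, for $0<t\le t_0$, $n\ge0$ and $f$ continuous,
\[
\Var_\mu(P_t^{\,n}f)\le e^{-\alpha nt}\,\Var_\mu(f).
\]
\end{theorem}

The same hypothesis gives the factor $e^{-2\alpha nt}$ for the Glauber dynamics at time $nt$. Note that $t_0$ depends on neither $\mu$ nor $\alpha$.

\section{Application: the benchmark examples}

Consider the Ising model on $\ZZ^d$, $d\ge2$, at any inverse temperature $\beta$. Theorem~\ref{thm:main} gives a two-color non-null PCA that has the symmetries of the model and exponentially decaying dependence on distant sites. Every Ising Gibbs measure is stationary for it, including the critical measure and, for $d\ge3$, the interface states.

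The Gibbs measure is unique exactly when $\beta\le\beta_c$ \cite{ADS}. By Corollary~\ref{cor:poc}, the associated partially ordered model has a unique space-time invariant POC for $\beta\le\beta_c$ and phase coexistence for $\beta>\beta_c$. For $\beta<\beta_c$ the Poincar\'e inequality follows from the uniform logarithmic Sobolev inequality of \cite{BD}, so the automaton relaxes exponentially in $L^2$. Thus the Ising field, which is not itself a partially ordered Markov chain, is a time slice of a homogeneous partially ordered chain with the same critical point.

Theorems~\ref{thm:main} and \ref{thm:phases} apply equally to the Dyson model. For $1<\alpha\le2$ they yield one-dimensional two-color automata with explicitly known coexisting phases.

In both examples the rule is given by a convergent power series in $t$, which begins with
\begin{equation}\label{eq:second}
p^t_x(b\mid\cdot\,)=\one_{\{\sigma_x=b\}}+t\,g_x^b-\frac{t^2}{2}\,Lg_x^b+O(t^3).
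\end{equation}
The one-site marginal of the Glauber dynamics at time $t$ has the same expansion up to this order, except that the term in $t^2$ has the opposite sign.

\section{Proofs of existence and optimality}

\subsection{Expansions}

We work with bounded operators on $C(\Omega)$, with the operator norm $\|\cdot\|$, and we identify a function with the operator of multiplication by it. An operator is \emph{local with base} $A$ if it is the tensor product of an operator on the functions of $\sigma_A$ with the identity. An example, with base $\{x\}$, is
\[
R_x^bf(\sigma)=f(\sigma^{x,b}).
\]
Operators with disjoint bases commute. For an operator $O$, let $M(O)$ be multiplication by the function $O1$. If $O$ has base $A$, so does $M(O)$, and $\|M(O)\|\le\|O\|$.

An \emph{expansion at $x$} is a countable family $Z$ of \emph{terms} $(O,A)$, where $O$ is local with finite base $A\ni x$. For $s\ge0$ its size is
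\[
N_Z(s)=\sum_{(O,A)\in Z}|A|\,e^{s|A|+\kappa\diam A}\,\|O\| .
\]
When this is finite, $Z$ also denotes the sum of its terms. Sums, products and $M(\cdot)$ are formed term by term, and terms are never merged. The base of a product is the union of the bases. If $A$ and $B$ both contain $x$, then $|A\cup B|\le|A||B|$ and $\diam(A\cup B)\le\diam A+\diam B$. So expansions at the same site satisfy
\begin{equation}\label{eq:alg}
N_{ZZ'}\le N_ZN_{Z'} .
\end{equation}

Put $\lambda_0=3\lambda/4$. The exponent of $c_x^b$ has an expansion at $x$ of finite size at $s=\lambda_0$. By \eqref{eq:alg} and the exponential series, the same is true of $c_x^b$, of $1/c_x^b$ and of the two operators
\begin{equation}\label{eq:init}
X^b_{x,0}=\one_{\{\sigma_x=b\}}\sum_{a\in E}(c_x^a)^2R_x^a,\qquad Y^b_{x,0}=g_x^b .
\end{equation}
We choose these expansions covariantly under translations.

Let $\Lambda\subset\ZZ^d$, finite or not. We look for power series $X_x^b(t)=\sum_nt^nX^b_{x,n}$ and $Y_x^b(t)=\sum_nt^nY^b_{x,n}$, $x\in\Lambda$, that solve
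\begin{equation}\label{eq:ode}
\dot Z_x=\sum_{y\in\Lambda}[Z_x,G_y]\quad\text{for }Z\in\{X^b,Y^b:b\in E\},\qquad
G_y=\sum_{b\in E}X_y^b\,M(Y_y^b).
\end{equation}
Their coefficients are the expansions defined by \eqref{eq:init} and
\begin{equation}\label{eq:rec}
G_{y,n}=\sum_{j+k=n}\sum_{b\in E}X^b_{y,j}\,M(Y^b_{y,k}),\qquad
Z_{x,n+1}=\frac1{n+1}\sum_{y\in\Lambda}\sum_{i+j=n}[Z_{x,i},G_{y,j}] .
\end{equation}
Commutators are also taken term by term, and those of terms with disjoint bases are discarded.

Each term is built from terms of the initial expansions \eqref{eq:init} at certain sites, which we call its \emph{centers}. Three facts follow by induction.
\begin{itemize}
\item[(a)] A term of order $n$ has at most $n+1$ distinct centers.
\item[(b)] A term commutes with multiplication by any function that does not depend on the colors at its centers.
\item[(c)] The terms for $\Lambda$ are exactly the terms for $\ZZ^d$ whose centers all lie in $\Lambda$.
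\end{itemize}
By (c), it is enough to estimate the sizes for $\Lambda=\ZZ^d$. For this choice let
\[
N_n(s)=\sum_{b\in E}\bigl[N_{X^b_{0,n}}(s)+N_{Y^b_{0,n}}(s)\bigr],\qquad K_0=N_0(\lambda_0),\qquad C_0=2000K_0^2 .
\]

\begin{lemma}\label{lem:ck}
For all $n\ge0$ and $0\le s<\lambda_0$,
\[
N_n(s)\le\frac{K_0}{(n+1)^2}\Bigl(\frac{C_0}{\lambda_0-s}\Bigr)^n .
\]
\end{lemma}

\begin{proof}
Take terms $(O,A)$ of $Z_{0,i}$, $(O',B)$ of $X^b_{0,j}$ and $(O'',B')$ of $Y^b_{0,k}$, and translate the last two by $y$. The corresponding commutator in \eqref{eq:rec} is kept only if $A$ meets $(B\cup B')+y$. This happens for at most $|A||B||B'|$ values of $y$. Each such commutator has norm at most $2\|O\|\|O'\|\|O''\|$. Its base has at most $|A|+|B|+|B'|$ sites, and its diameter is at most the sum of the three diameters. The factor $|A|+|B|+|B'|$ is the one produced by differentiating in $s$, so
\begin{equation}\label{eq:maj}
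(n+1)\,N_{n+1}(s)\le2F_n'(s),\qquad F_n=\sum_{i+j+k=n}N_iN_jN_k .
\end{equation}

The lemma holds for $n=0$. Suppose it holds up to $n$. One of $i,j,k$ is at least $n/3$, so
\[
\sum_{i+j+k=n}\frac1{(i+1)^2(j+1)^2(k+1)^2}\le\frac{27}{(n+1)^2}\Bigl(\frac{\pi^2}6\Bigr)^2\le\frac{74}{(n+1)^2}.
\]
Let $s'=s+(\lambda_0-s)/(n+1)$. Since $(1+1/n)^n\le e$, we get
\[
F_n(s')\le\frac{74\,e\,K_0^3}{(n+1)^2}\Bigl(\frac{C_0}{\lambda_0-s}\Bigr)^n .
\]
(For $n=0$ this follows from $F_0(\lambda_0)=K_0^3$.) The function $F_n$ is a positive combination of exponentials. It is therefore nonnegative and convex, and $F_n'(s)\le F_n(s')/(s'-s)$. Then \eqref{eq:maj} gives
\[
N_{n+1}(s)\le\frac{148\,e\,K_0^3\,C_0^n}{(n+1)^2(\lambda_0-s)^{n+1}} .
\]
This closes the induction, because $(n+2)^2\le4(n+1)^2$ and $4\cdot148\,e<2000$.
\end{proof}

Take $t_0\le\lambda/(8C_0)$. For $|t|\le t_0$ the series converge geometrically in the size $N(\lambda/2)$, uniformly in $\Lambda$ and $x$. For $x\in\Lambda$ we define
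\begin{equation}\label{eq:rule}
u_x^b(t)=Y_x^b(t)1,\qquad
p_x^{t,\Lambda}(b\mid\cdot\,)=\one_{\{\sigma_x=b\}}+\int_0^tu_x^b(r)\,dr ,
\end{equation}
and we write $p^t$ for $p^{t,\ZZ^d}$. Since $u_x^b(0)=g_x^b$,
\begin{equation}\label{eq:rem}
p_x^{t,\Lambda}(b\mid\cdot\,)=\one_{\{\sigma_x=b\}}+t\,g_x^b+t^2\rho_x^b ,
\end{equation}
where $\rho_x^b$ has an expansion at $x$ whose size at $\lambda/2$ is bounded uniformly in $t$, $x$ and $\Lambda$. When $\sigma_x\ne b$ we have $g_x^b=c_x^b$, which is bounded away from zero. After reducing $t_0$, there is thus $c>0$ such that
\begin{equation}\label{eq:pos}
p_x^{t,\Lambda}(b\mid\sigma)\ge ct\qquad\text{for all }0<t\le t_0,\ \Lambda,\ x\in\Lambda,\ b,\ \sigma .
\end{equation}
Finally, (c) and absolute convergence show that, uniformly in $\sigma$ and $t$,
\begin{equation}\label{eq:conv}
p_x^{t,\Lambda}(b\mid\sigma)\longrightarrow p_x^t(b\mid\sigma)\qquad\text{as }\Lambda\uparrow\ZZ^d .
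\end{equation}

\subsection{Exact invariance in finite volume}

\begin{proposition}\label{prop:finite}
Let $\Lambda$ be finite and $0<t\le t_0$. Then $\sum_bp_x^{t,\Lambda}(b\mid\sigma)=1$ for all $x\in\Lambda$. The kernel $P_t^\Lambda$ that updates the sites of $\Lambda$ independently according to $p^{t,\Lambda}$, and leaves the other sites unchanged, preserves $\gamma_\Lambda(\,\cdot\mid\xi)$ for every $\xi\in\Omega$.
\end{proposition}

\begin{proof}
Fix the colors $\xi$ outside $\Lambda$. By (b), all our operators restrict to matrices acting on functions on $E^\Lambda$, and these matrices solve \eqref{eq:ode}. Let $\pi=\gamma_\Lambda(\,\cdot\mid\xi)$, and denote adjoints in $L^2(\pi)$ by $\dagger$. Since $\pi(\sigma^{x,a})/\pi(\sigma)=c_x^a(\sigma)^2$, a change of variables gives
\begin{equation}\label{eq:adj}
X^b_{x,0}=(R_x^b)^\dagger .
\end{equation}
By \eqref{eq:g} and detailed balance,
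\[
\sum_a\pi(\sigma^{x,a})\,g_x^b(\sigma^{x,a})
=\sum_a\bigl[\pi(\sigma^{x,a})\,c_x^b(\sigma^{x,a})-\pi(\sigma^{x,b})\,c_x^a(\sigma^{x,b})\bigr]=0 .
\]
In other words, $X^b_{x,0}$ maps the function $g_x^b$ to zero.

Let $G=\sum_{y\in\Lambda}G_y$, and let $V(t)$ solve the linear equation $\dot V=VG$ with $V(0)=I$. This matrix is invertible. For any matrix $O$, the conjugate $Z=V^{-1}OV$ solves $\dot Z=[Z,G]$ with $Z(0)=O$. Uniqueness for this linear equation yields
\begin{equation}\label{eq:conj}
X_x^b(t)=V^{-1}X^b_{x,0}V,\qquad Y_x^b(t)=V^{-1}Y^b_{x,0}V .
\end{equation}
As $\sum_bg_x^b=0$, it follows that $\sum_bu_x^b=0$. This proves the normalization. It also follows that
\begin{equation}\label{eq:V}
\dot V=\sum_{x,b}X^b_{x,0}\,V\,u_x^b ,
\end{equation}
where $u_x^b$ acts by multiplication.

\smallskip\noindent\emph{The matrix $V$ fixes the constants.} Let $v=V1$. By \eqref{eq:conj}, $V$ maps the function $u_x^b=Y_x^b1$ to $g_x^bv$. So \eqref{eq:V} gives
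\[
\dot v=\sum_{x,b}X^b_{x,0}(g_x^b\,v),\qquad v(0)=1 .
\]
The constant $1$ solves this linear equation. Hence $V1=1$.

\smallskip\noindent\emph{Its adjoint is the automaton.} By \eqref{eq:adj} and \eqref{eq:V}, the matrix $Q=V^\dagger$ solves
\begin{equation}\label{eq:Q}
\dot Q=\sum_{x,b}u_x^b\,Q\,R_x^b,\qquad Q(0)=I .
\end{equation}
On the other hand $P_t^\Lambda(\sigma,\sigma')=\prod_{x\in\Lambda}p_x^{t,\Lambda}(\sigma'_x\mid\sigma)$. By the normalization,
\[
(P_t^\Lambda R_x^b)(\sigma,\sigma')=\one_{\{\sigma'_x=b\}}\prod_{y\in\Lambda\setminus\{x\}}p_y^{t,\Lambda}(\sigma'_y\mid\sigma).
\]
The product rule and \eqref{eq:rule} show that $P_t^\Lambda$ also solves \eqref{eq:Q}. Therefore $P_t^\Lambda=V^\dagger$. Now $V1=1$ reads $(P_t^\Lambda)^\dagger1=1$, which says that $\pi P_t^\Lambda=\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:pos}, \eqref{eq:conv} and Proposition~\ref{prop:finite}, $p^t$ is a non-null rule. It is homogeneous by construction, and (ii) and (iii) follow from \eqref{eq:rem}. The operators \eqref{eq:init} and the recursion \eqref{eq:rec} are covariant under the symmetries of $\Phi$, which gives (iv).

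Let $\mu\in\G(\Phi)$. Since $\mu=\mu\gamma_\Lambda$, Proposition~\ref{prop:finite} gives $\mu P_t^\Lambda=\mu$ for every finite $\Lambda$. By \eqref{eq:conv}, $P_t^\Lambda f\to P_tf$ uniformly for local $f$, and hence for continuous $f$. Thus $\mu(P_tf)=\mu(f)$, which is (i). \qed

\begin{remark}\label{rem:L}
By \eqref{eq:adj}, $G(0)$ is the adjoint of $\sum_{x\in\Lambda}\sum_bg_x^bR_x^b$. This is the Glauber generator $L_\Lambda$ of the region $\Lambda$, which is self-adjoint. So $G(0)=L_\Lambda$ and $\dot u_x^b(0)=[g_x^b,L_\Lambda]1=-L_\Lambda g_x^b$. Letting $\Lambda\uparrow\ZZ^d$ gives \eqref{eq:second}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:opt}}

Write $\sigma^A=\prod_{x\in A}\sigma_x$. For $n\ge2$ let $A_n$ be a segment of $n$ consecutive sites on the first axis, and put
\[
\Phi_{A_n+x}=-J_n\,\sigma^{A_n+x},\qquad J_n=\frac{\eta}{n^4w(n)} .
\]
All other terms are zero. Then
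\[
\sum_{A\ni0}|A|\,w(|A|)\,\|\Phi_A\|_\infty=\eta\sum_{n\ge2}n^{-2}<\eta .
\]
In particular $\sum_{A\ni0}(|A|-1)\|\Phi_A\|_\infty<1$, so Dobrushin's criterion gives a unique Gibbs measure $\mu$ \cite[Section 8.1]{Geo}. It is the limit of the finite-volume measures with free boundary conditions. For these measures, the second Griffiths inequality says that the mean of $\sigma^{A_n}$ can only decrease when all couplings other than that of $A_n$ are set to zero. Hence
\[
\mu(\sigma^{A_n})\ge\tanh J_n=e^{-o(n)} .
\]
Now let $P$ be a PCA with $p_x(b\mid\sigma)\ge\delta>0$. The updated spins are independent, each with mean at most $1-2\delta$ in absolute value. So $|\mu P(\sigma^{A_n})|\le(1-2\delta)^n$. For large $n$ the two bounds show that $\mu P\ne\mu$. \qed

\section{Proofs of the properties of the automaton}

\subsection{Proof of Theorem \ref{thm:phases}}

Fix $t$ and drop it from the notation. Given a translation-invariant $\nu$, let $m(d\sigma,d\sigma')=\nu(d\sigma)P(\sigma,d\sigma')$ be the law of two consecutive slices. Let $F(\nu)$ be the specific entropy of $\nu$ minus its specific energy. This is a bounded functional. We show that its increase in one step controls the failure of the DLR equations.

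\paragraph{Step 1: the two-slice interaction.}
Let $\bar p_x(b\mid\sigma)$ equal $1$ if $\sigma_x=b$ and $t\,c_x^b(\sigma)$ otherwise. By \eqref{eq:rem}, the function $p_x/\bar p_x-1$ has an expansion of size $O(t)$. For $t_0$ small, \eqref{eq:alg} and the logarithmic series then give an expansion of finite size for $\log p_x(b\mid\cdot\,)$. Consequently the formal Hamiltonian
\[
\sum_A\Phi_A(\sigma)-\sum_x\log p_x(\sigma'_x\mid\sigma)
\]
comes from an absolutely summable, translation-invariant interaction $\Psi$ on pairs $(\sigma,\sigma')$.

For a cube $\Lambda$ let $H^\Phi_\Lambda=\sum_{A\subset\Lambda}\Phi_A$, define $H^\Psi_\Lambda$ in the same way, and put
\[
q_\Lambda(\sigma_\Lambda\mid\sigma'_\Lambda)=\frac{e^{-H^\Psi_\Lambda(\sigma,\sigma')}}{Z_\Lambda(\sigma')},\qquad
Z_\Lambda(\sigma')=\sum_{\sigma_\Lambda}e^{-H^\Psi_\Lambda(\sigma,\sigma')} .
\]
By \eqref{eq:pos}, \eqref{eq:conv} and translation covariance, $\sum_{x\in\Lambda}\|\log p_x^\Lambda-\log p_x\|_\infty=o(|\Lambda|)$. Boundary conditions change the Hamiltonians by $o(|\Lambda|)$. The identity of Proposition~\ref{prop:finite} therefore gives, uniformly in $\sigma'$,
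\begin{equation}\label{eq:Z}
\log Z_\Lambda(\sigma')=-H^\Phi_\Lambda(\sigma')+o(|\Lambda|).
\end{equation}

\paragraph{Step 2: the entropy balance.}
Let $\Ent$ denote Shannon entropy under $m$. The mean relative entropy of $m(\sigma_\Lambda\mid\sigma'_\Lambda)$ with respect to $q_\Lambda$ is
\[
I_\Lambda=-\Ent(\sigma_\Lambda\mid\sigma'_\Lambda)+m(H^\Psi_\Lambda)+m(\log Z_\Lambda)\ \ge0 .
\]
Put $h=-m\bigl(\log p_0(\sigma'_0\mid\sigma)\bigr)$. We have $\Ent(\sigma'_\Lambda\mid\sigma_\Lambda)\ge\Ent(\sigma'_\Lambda\mid\sigma)=h|\Lambda|$, whence
\[
\Ent(\sigma_\Lambda\mid\sigma'_\Lambda)\ge\Ent(\sigma_\Lambda)-\Ent(\sigma'_\Lambda)+h|\Lambda| .
\]
Also $m(H^\Psi_\Lambda)=\nu(H^\Phi_\Lambda)+h|\Lambda|+o(|\Lambda|)$. With \eqref{eq:Z} we obtain
\begin{equation}\label{eq:I}
0\le\limsup_{\Lambda\uparrow\ZZ^d}\frac{I_\Lambda}{|\Lambda|}\le F(\nu P)-F(\nu).
\end{equation}

\paragraph{Step 3: a test function.}
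Let $f$ be a local function of $\sigma$, and let $T$ exchange two given colors at the origin. Define
\[
\varphi(\sigma,\sigma')=f(T\sigma)\exp\Bigl(-\sum_{A\ni0}\bigl[\Psi_A(T\sigma,\sigma')-\Psi_A(\sigma,\sigma')\bigr]\Bigr)-f(\sigma).
\]
The exponential contains the uniformly convergent product $\prod_xp_x(\sigma'_x\mid T\sigma)/p_x(\sigma'_x\mid\sigma)$. Its mean under $P(\sigma,\cdot\,)$ is $1$. Hence $m(\varphi)=\nu(\psi)$, where $\psi$ is the continuous function
\[
\psi(\sigma)=f(T\sigma)\exp\Bigl(-\sum_{A\ni0}\bigl[\Phi_A(T\sigma)-\Phi_A(\sigma)\bigr]\Bigr)-f(\sigma).
\]

Let $\ell$ be so large that $f$ depends only on sites at distance less than $\ell/2$ from the origin. Let $\varepsilon_\ell$ be the sum of $\|\Psi_A\|_\infty$ over the sets $A\ni0$ of diameter at least $\ell/2$. Let $W$ be the set of sites of $\ell\ZZ^d$ whose $\ell/2$-neighborhood lies in $\Lambda$, and let $\varphi_x$ be the translates of $\varphi$.

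Remove from $q_\Lambda$, and from the functions $\varphi_x$ with $x\in W$, the terms of $\Psi$ that meet $W$ and have diameter at least $\ell/2$. This changes $\log q_\Lambda$ and $\sum_{x\in W}\varphi_x$ by $O(\varepsilon_\ell|W|)$. After the removal, and given all other colors, the colors $\sigma_x$ with $x\in W$ are independent. Each $\varphi_x$ depends on only one of them, is bounded, and has conditional mean zero because $T$ is an involution. Hoeffding's lemma gives, for $|\theta|\le1$ and all $\sigma'$,
\[
\log q_\Lambda\Bigl(e^{\theta\sum_{x\in W}\varphi_x}\Bigm|\sigma'_\Lambda\Bigr)\le C|W|(\theta^2+\varepsilon_\ell).
\]
Here $C$ does not depend on $\ell$, $\Lambda$ or $\theta$, and the colors outside $\Lambda$ may be fixed arbitrarily. The entropy inequality and \eqref{eq:I} now yield
\begin{equation}\label{eq:key}
\theta\,\nu(\psi)\le\ell^d\bigl[F(\nu P)-F(\nu)\bigr]+C'(\theta^2+\varepsilon_\ell),
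\end{equation}
with $C'$ independent of $\nu$, $\ell$ and $\theta$.

\paragraph{Step 4: conclusion.}
By \eqref{eq:I} the bounded sequence $F(\nu P^n)$ is nondecreasing, so its increments tend to zero. Apply \eqref{eq:key} to $\nu P^n$. Let $n\to\infty$, then $\ell\to\infty$, and finally divide by $\theta$ and let $\theta\to0$ from either side. We get $\nu P^n(\psi)\to0$.

Every limit point is therefore translation invariant and gives mean zero to $\psi$, for all $f$ and $T$. These are the single-site DLR equations, which imply that the limit point is Gibbs \cite[Theorem 1.33]{Geo}. The last assertion of the theorem follows from this and from Theorem~\ref{thm:main}(i). \qed

\subsection{Proof of Theorem \ref{thm:gap}}

For finite $\Lambda$ write $G^\Lambda(t)=\sum_nt^nG^\Lambda_n$ for the operator $G$ in the proof of Proposition~\ref{prop:finite}. There we saw that $\dot V=VG^\Lambda$, that $V1=1$, and that $V^\dagger=P_t^\Lambda$, so that $V^\dagger1=1$. These identities hold for every boundary condition and every $t\in(0,t_0]$. Differentiating them and identifying powers of $t$, we find
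\begin{equation}\label{eq:null}
G_n^\Lambda\gamma_\Lambda=0,\qquad\gamma_\Lambda G_n^\Lambda=0 ,
\end{equation}
where $\gamma_\Lambda$ is viewed as an operator on functions.

For a finite set $K$, let $G_n^{[K]}$ be the sum of the terms of $\sum_yG_{y,n}$ whose set of centers is exactly $K$. By (c) and M\"obius inversion,
\[
G_n^\Lambda=\sum_{K\subset\Lambda}G_n^{[K]},\qquad
G_n^{[K]}=\sum_{\Lambda\subset K}(-1)^{|K\setminus\Lambda|}\,G_n^\Lambda .
\]
For $\Lambda\subset K$ we have $\gamma_\Lambda\gamma_K=\gamma_K\gamma_\Lambda=\gamma_K$. So \eqref{eq:null} implies $G_n^{[K]}\gamma_K=\gamma_KG_n^{[K]}=0$. Together with (b), this gives for every continuous $h$
\[
\bigl|\gamma_K(h\,G_n^{[K]}h)\bigr|\le\|G_n^{[K]}\|\,(\osc_Kh)^2 ,
\]
where $\osc_Kh$ is the oscillation of $h$ when only the colors in $K$ vary.

Any two configurations on $K$ are joined by at most $|K|$ single-site changes. Each configuration has $\gamma_K$-probability at least $e^{-C|K|}$, and the rates are bounded below. The Cauchy--Schwarz inequality along such a path therefore gives a constant $C_1\ge1$, depending only on $\Phi$, such that
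\begin{equation}\label{eq:rel}
\bigl|\mu(h\,G_n^{[K]}h)\bigr|\le C_1^{|K|}\,\|G_n^{[K]}\|\,\D_{\mu,K}(h).
\end{equation}

By (a), $G_n^{[K]}=0$ unless $|K|\le n+1$. In particular each term of $G_{0,n}$ has at most $n+1$ translates with a center at a given site $z$. By Lemma~\ref{lem:ck} and \eqref{eq:alg} there is thus $C_2$ such that
\[
\sum_{K\ni z}\|G_n^{[K]}\|\le(n+1)\,N_{G_{0,n}}(0)\le C_2^{\,n+1}.
\]
Summing \eqref{eq:rel} over $K\subset\Lambda$ and $n\ge1$, and reducing $t_0$, we obtain
\[
\bigl|\mu\bigl(h\,[G^\Lambda(t)-G^\Lambda(0)]\,h\bigr)\bigr|
\le\sum_{n\ge1}t^n(C_1C_2)^{n+1}\,\D_{\mu,\Lambda}(h)\le\tfrac12\,\D_{\mu,\Lambda}(h).
\]
By Remark~\ref{rem:L}, $\mu(h\,G^\Lambda(0)h)=-\D_{\mu,\Lambda}(h)$. Since $\frac{d}{dt}P_t^\Lambda=(G^\Lambda)^\dagger P_t^\Lambda$, we conclude that
\[
\frac{d}{dt}\,\mu\bigl((P_t^\Lambda f)^2\bigr)=2\,\mu\bigl(P_t^\Lambda f\cdot G^\Lambda(t)P_t^\Lambda f\bigr)\le-\D_{\mu,\Lambda}(P_t^\Lambda f).
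\]

Integrate this from $s$ to $t$ and let $\Lambda\uparrow\ZZ^d$. Using \eqref{eq:conv}, Fatou's lemma and the invariance of $\mu$, we get
\[
\Var_\mu(P_tf)+\int_s^t\D_\mu(P_rf)\,dr\le\Var_\mu(P_sf),\qquad0\le s\le t\le t_0,
\]
with $P_0=I$. By the hypothesis, the continuous function $r\mapsto e^{\alpha r}\Var_\mu(P_rf)$ is nonincreasing. This is the theorem for $n=1$. As $P_t$ preserves continuity, the general case follows by iteration. \qed

\end{document}
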